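\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[A short proof for chordal nestohedra]{A short proof of the Betti number formula for real toric manifolds of chordal nestohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S12, 14M25, 05A05, 52B05}
\keywords{real toric manifolds, chordal nestohedra, alternating $\B$-permutations, cell decompositions, sign characters}

\begin{abstract}
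Choi and Yoon proved that alternating $\B$-permutations count the rational Betti numbers of the real toric manifold of a chordal building set $\B$.
We give a short proof of their theorem from the standard affine charts of a toric variety.
The group of sign changes splits the cohomology into eigenspaces.
For each eigenspace we choose a cell decomposition in which all contributing cells have the same dimension, and these cells are indexed by alternating permutations.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Delzant polytope determines a smooth projective toric variety $X$, whose real points form a closed manifold $X^\R$, a \emph{real toric manifold}.
The face numbers of the polytope give the Betti numbers of $X$ and the mod~$2$ Betti numbers of $X^\R$ \cite{DJ}.
They do not determine the rational Betti numbers $\beta_k(X^\R)$, as the torus and the Klein bottle already show.

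This paper concerns the nestohedra of \cite{Postnikov,PRW}.
A family $\B$ of nonempty subsets of a finite set $S\subset\Z$ is a \emph{building set} if it contains the singletons and the union of any two of its members that intersect.
Its maximal members, the \emph{components}, partition $S$, and $\B$ is \emph{connected} when $S\in\B$.
For $I\subseteq S$, the members of $\B$ lying in $I$ form a building set $\B|_I$ on $I$.
If $\B$ is connected and $S=[n+1]=\{1,\ldots,n+1\}$, the \emph{nestohedron}
$$
P_\B=\sum_{J\in\B}\conv\{e_a\colon a\in J\}\subset\R^{n+1}
$$
is an $n$-dimensional Delzant polytope.
We write $X_\B$ for its toric variety and $X^\R_\B$ for the real locus.

Postnikov, Reiner and Williams \cite{PRW} introduced the following two notions.
\begin{itemize}
\item $\B$ is \emph{chordal} if $\{a\in J\colon a\geq b\}\in\B$ whenever $b\in J\in\B$. This property passes to every $\B|_I$.
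\item A permutation $x=(x_1x_2\cdots)$ of $S$ is a \emph{$\B$-permutation} if, for every $i$, a single component of $\B|_{\{x_1,\ldots,x_i\}}$ contains both $x_i$ and $\max\{x_1,\ldots,x_i\}$.
\end{itemize}
They showed that the $h$-vector of a chordal nestohedron enumerates $\B$-permutations by their \emph{descents}, the positions $i$ with $x_i>x_{i+1}$.
On the real side, Henderson \cite{Henderson} found that the Betti numbers for the permutohedron are given by counting \emph{alternating} permutations, those with $x_1>x_2<x_3>\cdots$.
Choi and Park \cite{CP15} gave a recursive answer for all graph associahedra.
Choi and Yoon then extended Henderson's formula as follows, where the empty permutation counts as alternating.

\begin{theorem}[{\cite[Theorem~1.1]{CY}}]\label{main}
For every connected chordal building set $\B$ on $[n+1]$ and every $k\geq0$,
$$
\beta_k(X^\R_\B)=\sum_{I\in\binom{[n+1]}{2k}}\#\{\text{alternating $\B|_I$-permutations}\}.
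$$
\end{theorem}

The only earlier proof that we know is the one in \cite{CY}.
It starts from the formula of \cite{ST,CP17}, which expresses $\beta_k$ through induced subcomplexes of the nested set complex.
It shrinks these subcomplexes using flagness, and passes by Alexander duality and a subdivision to a poset of even subsets, of a kind that also appears in \cite{Rains,CP15}.
It then constructs an EL-labeling of that poset, matches certain maximal chains with alternating permutations, and computes an Euler characteristic.

Our proof needs none of these steps.
A linear function on $P_\B$ cuts $X^\R_\B$ into cells, one for each $\B$-permutation.
The group of sign changes acts on the orientation of each cell by a character, and the characters correspond to the even subsets $I$ of $[n+1]$.
Only the cells of character $I$ contribute to the $I$-eigenspace of the cohomology.
Since this eigenspace does not depend on the linear function, \emph{we may use a different function for each $I$}.
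We do so by relabeling $[n+1]$ to put the elements of $I$ first.
The cells of character $I$ are then indexed by the alternating $\B|_I$-permutations.
They all have dimension $|I|/2$, so no boundary map has to be computed.

The tools are known.
The cells are those of Bia{\l}ynicki-Birula \cite{BB} and Davis--Januszkiewicz \cite{DJ}.
Sorting them by characters, as in Lemma~\ref{cells}, is an eigenspace version of the critical simplices of Cai and Choi \cite[Section~4]{CC}, which is the closest earlier method; see also \cite{LP}.
Lemmas~\ref{vertices} and~\ref{descents} are essentially in \cite[Section~7]{Postnikov} and \cite[Sections~8 and~9]{PRW}.
We include proofs of all three lemmas.
What we add is the choice of a labeling adapted to $I$, and the identification of the resulting cells in Lemma~\ref{key}.

Section~\ref{sec:pre} recalls the charts of $X_\B$ and the vertices of $P_\B$.
Section~\ref{sec:cells} contains the topological step and Section~\ref{sec:alt} the combinatorial one.
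They are combined in Section~\ref{sec:proof}, and the last two sections give examples and a question.

\section{Preliminaries}\label{sec:pre}

From here on, $\B$ is a connected building set on $[n+1]$, not assumed to be chordal.
Cohomology has rational coefficients.

\subsection{Real toric manifolds associated with nestohedra}
Let $M\subset\Z^{n+1}$ be the lattice of vectors with coordinate sum zero.
The \emph{edge vectors} at a vertex $v$ of $P_\B$ are the primitive vectors $u_1,\ldots,u_n\in M$ pointing from $v$ along its edges.
The faces containing $v$ are spanned at $v$ by the subsets of these vectors.
We use two textbook facts on the toric variety of a Delzant polytope \cite[Sections~2.3, 2.4 and~3.2]{CLS}.
\begin{enumerate}
\item[(T1)] $X_\B$ is the disjoint union of torus orbits $O_F$, one for each nonempty face $F$ of $P_\B$. The closure of $O_F$ is the union of the $O_{F'}$ with $F'\subseteq F$.
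\item[(T2)] The torus characters $\chi^{u_1},\ldots,\chi^{u_n}$ identify $\bigcup_{F\ni v}O_F$ with $\C^n$, and its real points with $\R^n$. If $F$ is spanned at $v$ by $\{u_i\colon i\in A\}$, then $O_F$ consists of the points whose nonzero coordinates are exactly those indexed by $A$.
\end{enumerate}

The subgroup $G=\Hom(M,\{\pm1\})$ of the torus acts on $X^\R_\B$.
In the chart (T2), an element $g$ multiplies the $i$th coordinate by $g(u_i)$.
The character group of $G$ is $M/2M$.
Reduction mod~$2$ identifies it with the set of vectors
$$
e_I=\sum_{a\in I}e_a\in\Z_2^{n+1},\qquad I\subseteq[n+1],\quad |I|\text{ even}.
$$
For a representation $V$ of $G$ over $\Q$, let $V_I$ be the subspace on which $G$ acts by the character $e_I$.
As $G$ consists of commuting involutions, $V$ is the direct sum of the $V_I$, and $V\mapsto V_I$ is exact.
In particular,
\begin{equation}\label{split}
H^\ast(X^\R_\B)=\bigoplus_{|I|\text{ even}}H^\ast(X^\R_\B)_I.
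\end{equation}

\subsection{Vertices of nestohedra}
Given a permutation $x$ of $[n+1]$, let $J_i$ be the component of $\B|_{\{x_1,\ldots,x_i\}}$ containing $x_i$.
By the maximality of a component,
\begin{equation}\label{absorb}
J\in\B|_{\{x_1,\ldots,x_i\}}\ \text{ and }\ J\cap J_i\neq\emptyset\quad\Longrightarrow\quad J\subseteq J_i.
\end{equation}
Since $J_{n+1}=[n+1]$, we may define
$$
p(i)=\min\{j>i\colon x_i\in J_j\}\qquad(1\leq i\leq n).
$$
Let $T(x)$ be the tree on $[n+1]$ with root $x_{n+1}$ in which the parent of $x_i$ is $x_{p(i)}$.
Then $J_j$ is the set of descendants of $x_j$, where a node counts as its own descendant.
Indeed, \eqref{absorb} gives $J_i\subseteq J_{p(i)}$, so $J_j$ contains all descendants of $x_j$.
Conversely, if $x_i\in J_j$ and $i<j$, then $p(i)\leq j$, and $x_{p(i)}\in J_{p(i)}\subseteq J_j$ by \eqref{absorb}.
Repeating this step leads from $x_i$ to $x_j$.

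\begin{lemma}\label{vertices}
There is a bijection $x\mapsto v(x)$ from the $\B$-permutations to the vertices of $P_\B$ such that the edge vectors at $v(x)$ are $u_i=e_{x_i}-e_{x_{p(i)}}$ for $1\leq i\leq n$.
\end{lemma}

\begin{proof}
For any permutation $x$, let $\ell(J)$ be the element of $J$ that comes last in $x$, and put $v(x)=\sum_{J\in\B}e_{\ell(J)}$.
A linear function $c$ attains its maximum on $P_\B$ at $v(x)$ if and only if $c(e_a)\leq c(e_{\ell(J)})$ for all $a\in J\in\B$.
The largest $J\in\B$ with $\ell(J)=x_j$ is $J_j$, the set of descendants of $x_j$.
So these inequalities are equivalent to $c(u_i)\leq0$ for all $i$.
The $u_i$ come from the edges of a tree on $[n+1]$, so they form a basis of $M$.
Hence $v(x)$ is a vertex with edge vectors $u_i$.
In particular, $v(x)$ determines $T(x)$.

A function with $c(e_{y_1})<\cdots<c(e_{y_{n+1}})$ is maximized only at $v(y)$.
Thus every vertex arises from some permutation, and $v(y)=v(x)$ if and only if $y$ lists each node of $T(x)$ before its parent.
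Such a $y$ has $T(y)=T(x)$, so it is a $\B$-permutation if and only if $\max\{y_1,\ldots,y_i\}$ is a descendant of $y_i$ for all $i$.
Together these conditions say that, in the forest left by deleting $y_{i+1},\ldots,y_{n+1}$ from $T(x)$, the node $y_i$ is the root of the tree containing the largest node.
Applied for $i=n+1,\ldots,1$, this rule produces exactly one $y$.
\end{proof}

\section{Cells and their characters}\label{sec:cells}

For a $\B$-permutation $x$, put
\begin{equation}\label{omega}
D(x)=\{i\in[n]\colon x_i>x_{p(i)}\},\qquad
\omega(x)=\sum_{i\in D(x)}\bigl(e_{x_i}+e_{x_{p(i)}}\bigr)\in\Z_2^{n+1}.
\end{equation}

\begin{lemma}\label{cells}
Let $I\subseteq[n+1]$ have even size, and suppose that $|D(x)|=k$ for every $\B$-permutation $x$ with $\omega(x)=e_I$.
Then $H^\ast(X^\R_\B)_I$ vanishes outside degree $k$, and its dimension is the number of these permutations.
\end{lemma}

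\begin{proof}
Measure height by the linear function $f$ with $f(e_a)=a$.
At $v(x)$ we have $f(u_i)>0$ for $i\in D(x)$ and $f(u_i)<0$ otherwise.
So every face has a unique lowest vertex, and the faces with lowest vertex $v(x)$ are those spanned by subsets of $\{u_i\colon i\in D(x)\}$.
Let $C_x$ be the set of real points in the orbits of these faces.
The sets $C_x$ partition $X^\R_\B$.
By (T2), $C_x$ is the coordinate subspace $\R^{D(x)}$ of the chart at $v(x)$, and $g\in G$ acts on it linearly with determinant $\prod_{i\in D(x)}g(u_i)$.
Hence the compactly supported cohomology $H^\ast_c(C_x)$ is a single copy of $\Q$ in degree $|D(x)|$, on which $G$ acts by the character $\omega(x)$.

List the cells as $C_1,\ldots,C_s$ in weakly decreasing order of the heights of their vertices, and put $Y_j=C_1\cup\cdots\cup C_j$.
When a face is replaced by one of its faces, the lowest vertex either stays the same or becomes strictly higher.
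So each $Y_j$ is closed by (T1), and there are $G$-equivariant exact sequences
$$
\cdots\to H^q_c(C_j)\to H^q_c(Y_j)\to H^q_c(Y_{j-1})\to H^{q+1}_c(C_j)\to\cdots.
$$
Take $I$-eigenspaces.
By hypothesis, $H^\ast_c(C_j)_I$ vanishes outside degree $k$.
By induction from $Y_0=\emptyset$, so does $H^\ast_c(Y_j)_I$, and its dimension is the number of cells of character $e_I$ in $Y_j$.
Since $Y_s=X^\R_\B$ is a compact manifold, the lemma follows.
\end{proof}

\section{Alternating $\B$-permutations}\label{sec:alt}

We first compare $D(x)$ with the descent set of $x$.
This is where chordality enters.

\begin{lemma}\label{descents}
Let $x$ be a $\B$-permutation.
\begin{enumerate}
\item If $x_i>x_{i+1}$, then $p(i)=i+1$, and so $i\in D(x)$.
\item If $i\in D(x)$ and $\B|_{\{x_1,\ldots,x_{p(i)}\}}$ is chordal, then $p(i)=i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m_j=\max\{x_1,\ldots,x_j\}$, so that $m_j\in J_j$ for all $j$.

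(1) Here $m_i=m_{i+1}$ lies in $J_i\cap J_{i+1}$, so $x_i\in J_i\subseteq J_{i+1}$ by \eqref{absorb}.

(2) Let $j=p(i)$ and $J=\{a\in J_j\colon a>x_j\}$.
As $x_i>x_j$, the set $J$ contains $x_i$ and $m_j=m_{j-1}$.
By chordality, $J\in\B|_{\{x_1,\ldots,x_{j-1}\}}$.
Hence $x_i\in J\subseteq J_{j-1}$ by \eqref{absorb}, and the minimality of $p(i)$ forces $j-1=i$.
\end{proof}

\begin{lemma}\label{key}
Let $2k\leq n+1$, and suppose that $\B|_{[2k]}$ is chordal.
A $\B$-permutation $x$ satisfies $\omega(x)=e_{[2k]}$ if and only if $x_j=j$ for all $j>2k$ and $(x_1\cdots x_{2k})$ is alternating.
In that case $|D(x)|=k$.
\end{lemma}

\begin{proof}
Suppose that $x$ is not the identity, and let $m$ be the largest index with $x_m\neq m$.
Then $\{x_1,\ldots,x_m\}=[m]$ and $m=x_i$ for some $i<m$.
Thus $x_i>x_{i+1}$, and $i\in D(x)$ by Lemma~\ref{descents}(1).
No larger letter precedes $m$, so $m\neq x_{p(h)}$ for all $h\in D(x)$.
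Therefore $e_m$ occurs exactly once in the sum \eqref{omega}.
If $\omega(x)=e_{[2k]}$, it follows that $m\leq2k$.

We may therefore assume that $x_j=j$ for all $j>2k$.
If $i\in D(x)$, then $x_{p(i)}$ is preceded by a larger letter, so $p(i)\leq2k$ and Lemma~\ref{descents}(2) applies.
By the two parts of that lemma, $D(x)$ is the descent set of $x$, and
$$
\omega(x)=\sum_{i\in D(x)}(e_{x_i}+e_{x_{i+1}}),
\qquad\text{while}\qquad
e_{[2k]}=\sum_{i\in\{1,3,\ldots,2k-1\}}(e_{x_i}+e_{x_{i+1}}).
$$
The vectors $e_{x_i}+e_{x_{i+1}}$ are linearly independent over $\Z_2$.
So the two sums agree if and only if the descent set of $x$ is $\{1,3,\ldots,2k-1\}$, which means that $(x_1\cdots x_{2k})$ is alternating.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We treat one eigenspace at a time, and only the corresponding restriction has to be chordal.

\begin{theorem}\label{refined}
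Let $\B$ be a connected building set on $[n+1]$, and let $I$ be a subset of size $2k$ such that $\B|_I$ is chordal.
Then $H^\ast(X^\R_\B)_I$ vanishes outside degree $k$, and its dimension is the number of alternating $\B|_I$-permutations.
\end{theorem}

\begin{proof}
Choose a permutation $\pi$ of $[n+1]$ that maps $I$ increasingly onto $[2k]$, and let $\B'=\{\pi(J)\colon J\in\B\}$.
Permuting the coordinates by $\pi$ preserves $M$, and it carries $P_\B$ to $P_{\B'}$ and $e_I$ to $e_{[2k]}$.
Hence $H^\ast(X^\R_\B)_I\cong H^\ast(X^\R_{\B'})_{[2k]}$.
Since $\pi$ is increasing on $I$, the restriction $\B'|_{[2k]}$ is chordal and has as many alternating permutations as $\B|_I$.
So we may assume that $I=[2k]$.

A permutation $x$ with $x_j=j$ for all $j>2k$ is a $\B$-permutation if and only if $(x_1\cdots x_{2k})$ is a $\B|_I$-permutation, because $x_j=\max\{x_1,\ldots,x_j\}$ for $j>2k$.
By Lemma~\ref{key}, the $\B$-permutations with $\omega(x)=e_I$ thus correspond bijectively to the alternating $\B|_I$-permutations, and all of them have $|D(x)|=k$.
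Now apply Lemma~\ref{cells}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
When $\B$ is chordal, so is every $\B|_I$.
Hence Theorem~\ref{refined} applies to every summand of \eqref{split}, and taking dimensions in degree $k$ gives the formula.
\end{proof}

\section{Examples}

\subsection{Permutohedra}
Let $\B$ consist of all nonempty subsets of $[n+1]$.
Then there is no restriction on $\B|_I$-permutations, and we recover Henderson's formula $\beta_k=\binom{n+1}{2k}a_{2k}$, where $a_{2k}$ counts the alternating permutations of $[2k]$.

The case $n=2$ shows the purpose of relabeling.
The six cells are as follows.
$$
\begin{array}{c|cccccc}
x&123&213&132&231&312&321\\ \hline
|D(x)|&0&1&1&1&1&2\\
\omega(x)&0&e_{\{1,2\}}&e_{\{2,3\}}&e_{\{1,3\}}&e_{\{1,3\}}&e_{\{1,3\}}
\end{array}
$$
The set $\{1,3\}$ has two cells of dimension one and one cell of dimension two, so Lemma~\ref{cells} does not apply to it.
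Once it is relabeled as $\{1,2\}$, it has the single cell $213$.

\subsection{Cyclohedra}
Let $\B$ consist of the nonempty vertex sets that induce connected subgraphs of the cycle $1,2,\ldots,n+1$.
For $n\geq3$ it is not chordal.
However, any proper subset $I$ avoids $n+1$ after a rotation of the labels.
Then $\B|_I$ consists of the integer intervals contained in $I$ and is chordal.
So Theorem~\ref{refined} computes every eigenspace with $I\neq[n+1]$.
For the $5$-cycle, each edge contributes $1$, and each $4$-subset contributes $2$, from the permutations $2143$ and $3241$.
The Betti numbers are $1,5,10$, in agreement with \cite{CP15}.

\section{An open problem}

For graph associahedra, a subset of size $2k$ contributes only to $\beta_k$, whether or not the graph is chordal \cite{CP15}.
We do not know whether a suitable cell decomposition always explains this.

\begin{problem}
For which connected building sets can each even subset $I$ be made to satisfy the hypothesis of Lemma~\ref{cells}, with $k=|I|/2$, by a relabeling that depends on $I$?
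Does the building set of every connected graph have this property?
\end{problem}

\end{document}
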